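\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\Gin}{\operatorname{Gin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\afspan}{\operatorname{affine-span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
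\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Complete initial monomial invariants of proper maps of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grundmeier and Lebl showed that the generic initial ideal of a rational proper
map of balls is invariant under spherical equivalence. We extend this ideal to
all holomorphic maps of balls and study when it can be refined to a complete
invariant. For proper maps with modulus of continuity $o(t^{1/2})$, in
particular for rational maps, we construct a normal form whose initial
monomials are the generic ones. Two such maps are equivalent if and only if
their normal forms are equal. The hypothesis is optimal: in high codimension,
proper maps of class $C^{1/2}$ have no complete Borel invariant. Proper maps
that are continuous up to the boundary have no such invariant in any positive
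codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bB^n\subset\C^n$ be the unit ball, with $n\geq 2$ throughout. Holomorphic
maps $f,g\colon\bB^n\to\bB^N$ are \emph{spherically equivalent} if
\begin{equation}
f\circ\tau=\chi\circ g
\end{equation}
for some $\tau\in\Aut(\bB^n)$ and $\chi\in\Aut(\bB^N)$. We are interested in
deciding when two proper maps are equivalent.

For $N=n$ there is one class, by Alexander~\cite{Alexander}. For $N>n$ the
answer depends on boundary regularity. Sufficiently smooth proper maps are
rational by Forstneri\v{c}~\cite{F89}, and Faran~\cite{Faran} found that the
rational ones from $\bB^2$ to $\bB^3$ form four classes. On the other hand,
L{\o}w~\cite{Low} and Forstneri\v{c}~\cite{F86} constructed irregular proper
maps in high codimension, and Dor~\cite{Dor} and Hakim~\cite{Hakim} did so in
codimension one.

Grundmeier and Lebl~\cite{GL} attached two invariants to a map $f$. If $f$ is
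rational with homogenization $F$, the first is the generic initial ideal
$\gin(\sI(F))$ of the ideal generated by the components of $F$. The second,
$\gin(\afspan f)$, is defined for every $f$, but it generalizes only the lowest
degree part of the first. Their main theorems give the invariance of these
objects. The converse fails, as there are countably many monomial ideals and in
general uncountably many classes.

We first remove the rationality hypothesis. Fix a monomial order on
$S=\C[Z_0,\ldots,Z_n]$. In section~\ref{sec:gin} we attach to every holomorphic
$f\colon\bB^n\to\bB^N$ a graded monomial $S$-submodule $\ini(f)$ of
$S[Z_0^{-1}]$, and we let $\Gin(f)$ be the value of $\ini(f\circ\tau)$ for
generic $\tau\in\Aut(\bB^n)$.

\begin{thm}\label{thm:gin}
Let $f\colon\bB^n\to\bB^N$ be holomorphic.
\begin{enumerate}[(i)]
\item $\Gin(f)$ is invariant under spherical equivalence.
\item $\Gin(f)$ is finitely generated if and only if $f$ is rational. In that
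case $\gin(\sI(F))=Z_0^d\Gin(f)$, where $d=\deg f$ is the least integer with
$Z_0^d\Gin(f)\subset S$.
\item For a degree compatible order, the degree zero part of $\Gin(f)$ becomes
$\gin(\afspan f)$ upon setting $Z_0=1$.
\end{enumerate}
\end{thm}

The main result says that $\Gin(f)$ is the initial part of a complete invariant.
We say $f$ is of class $\lambda^{1/2}$ if
\begin{equation}
\sup_{\norm{z-z'}\leq t}\norm{f(z)-f(z')}=o(t^{1/2})\qquad\text{as } t\to0 .
\end{equation}
This class contains $C^\alpha(\overline{\bB^n})$ for all $\alpha>\frac12$. It
contains all rational proper maps, as these extend past the sphere~\cite{CS}.
The word \emph{Borel} refers to the topology of locally uniform convergence.

\begin{thm}\label{thm:normal}
Let $N\geq n$. To each proper holomorphic map $f\colon\bB^n\to\bB^N$ of class
$\lambda^{1/2}$ one can assign, in a Borel way, a spherically equivalent map
$f^\natural$ such that:
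\begin{enumerate}[(i)]
\item $\ini(f^\natural)=\Gin(f)$. For rational $f$ this says
$\ini(\sI(F^\natural))=\gin(\sI(F))$.
\item If $1\succ z^{\alpha_1}\succ\cdots\succ z^{\alpha_m}$ are the monomials in
the degree zero part of $\Gin(f)$, then
\[
f^\natural_j(z)=c_jz^{\alpha_j}+(\text{smaller monomials}),\qquad c_j>0,
\]
for $j\leq m$, and $f^\natural_j=0$ for $j>m$.
\item Two such maps $f$ and $g$ are spherically equivalent if and only if
$f^\natural=g^\natural$.
\end{enumerate}
\end{thm}

One would like a complete invariant for all proper maps. None exists, and the
$o(t^{1/2})$ above cannot be replaced by $O(t^{1/2})$. By a \emph{Borel
invariant} we mean a Borel function with values in a Polish space that is
constant on equivalence classes. Examples are $\Gin(f)$, $f^\natural$, and any
sequence of Borel numerical invariants. It is \emph{complete} if it separates
the classes.

\begin{thm}\label{thm:sharp}
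There is no complete Borel invariant for the proper holomorphic maps
$\bB^n\to\bB^N$ in either of the following classes:
\begin{enumerate}[(i)]
\item the maps continuous on $\overline{\bB^n}$, for any $N\geq n+1$;
\item the maps in $C^{1/2}(\overline{\bB^n})$, for any $N\geq N_0(n)$, where
$N_0(n)$ depends only on $n$.
\end{enumerate}
In fact, each class contains a Borel family $(f_s)_{s\in\R}$ in which $f_s$ and
$f_{s'}$ are equivalent if and only if $s-s'\in\Z+\frac{1}{\sqrt2}\Z$.
\end{thm}

The range of $N$ in (i) is optimal by Alexander's theorem. We do not determine
the least $N_0(n)$, and we do not treat hyperquadrics of nonzero signature.

The closest earlier normal form is due to Lebl~\cite{Lebl}. It applies to
rational maps and is unique up to a subgroup of the unitary group; see
\cite{Cubic} for the resulting classification in degree three. From \cite{Lebl}
we take the plan of extremizing an invariant function and then passing to
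echelon form. Lebl's function is built from the degree, whereas ours is a minor
selected by $\Gin(f)$. The exponent $\frac12$ also occurs in \cite{HPSSWZ},
where a proper map in $C^\alpha$, $\alpha>\frac12$, with Zariski dense symmetry
group is shown to be linear. There, as in our rescaling argument, it comes from
the different contraction rates in tangential and normal directions. Adding
peak functions in directions tangent to the target is the method of
\cite{Low,F86,Dor,Hakim}, and the iteration in section~\ref{sec:half} is in the
spirit of Nash's construction of isometric embeddings. Hartz and
Lupini~\cite{HL} studied the Borel complexity of the different problem of
classifying subvarieties of the ball.

Section~\ref{sec:gin} proves Theorem~\ref{thm:gin}. Section~\ref{sec:bdry}
contains the boundary estimate, from which we derive Theorem~\ref{thm:normal} in
section~\ref{sec:normal}. Section~\ref{sec:families} reduces
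Theorem~\ref{thm:sharp} to two constructions, which occupy sections
\ref{sec:one} and~\ref{sec:half}.

\section{Generic initial modules}\label{sec:gin}

We use the conventions of \cite[\S3]{GL}: the order is multiplicative,
$Z_0>\cdots>Z_n$, and the initial monomial is the largest one. Write
$Z^\alpha=Z_1^{\alpha_1}\cdots Z_n^{\alpha_n}$, and put $z^\alpha\succ z^\beta$
if $Z_0^{k-\abs\alpha}Z^\alpha>Z_0^{k-\abs\beta}Z^\beta$ for large $k$. This
order is multiplicative and $1\succ z_1\succ\cdots\succ z_n$. By Dickson's lemma
every nonempty set of monomials has a largest element. The order is \emph{degree
compatible} if $\abs\alpha<\abs\beta$ implies $z^\alpha\succ z^\beta$. All
orders used in \cite[\S6]{GL} arise in this way.

Let $Y$ be an $r$-dimensional space of germs at $0$, and let $\ini(Y)$ be the
set of initial monomials of its nonzero elements. This set has $r$ elements and
does not change when $Y$ is multiplied by a unit. Let $c_\alpha\in Y^*$ be the
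Taylor coefficient of $z^\alpha$. Call a set $A$ of monomials \emph{independent}
on $Y$ if the $c_\alpha$, $z^\alpha\in A$, are linearly independent. A monomial
$z^\alpha$ lies in $\ini(Y)$ exactly when $c_\alpha$ is not a combination of the
$c_\beta$ with $z^\beta\succ z^\alpha$. Consequently, if we list sets
decreasingly and compare them lexicographically, then $\ini(Y)$ is the largest
independent set with $r$ elements.

\begin{defn}
Let $P_k$ be the space of polynomials in $z$ of degree at most $k$, and let
$\afspan f$ be the span of $1,f_1,\ldots,f_N$. Define
\[
Y_k(f)=\operatorname{span}(P_k\cdot\afspan f),\qquad
\ini(f)=\operatorname{span}\bigl\{Z_0^{k-\abs\alpha}Z^\alpha :
k\geq0,\ z^\alpha\in\ini Y_k(f)\bigr\}.
\]
\end{defn}

Since $P_1Y_k(f)\subset Y_{k+1}(f)$, the space $\ini(f)$ is a graded $S$-module.
For $\chi\in\Aut(\bB^N)$, the space $\afspan(\chi\circ f)$ is $\afspan f$ times
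a nowhere zero function \cite[Lemma 5.2]{GL}. Therefore
\begin{equation}\label{eq:target}
\ini(\chi\circ f)=\ini(f).
\end{equation}

For $\tau\in\Aut(\bB^n)$ let $f_\tau=\chi\circ f\circ\tau$, with $\chi$ chosen
so that $f_\tau(0)=0$. The map $f_\tau$ is unique up to a unitary map of $\C^N$.
Write
\[
f_\tau(z)=\sum_\alpha a_\alpha z^\alpha,\qquad
\Gamma(\tau)=\bigl(\ip{a_\alpha}{a_\beta}\bigr)_{\alpha,\beta}.
\]
With $g=f\circ\tau$ and $a=g(0)$ we have the standard identity
\begin{equation}\label{eq:kernel}
1-\ip{f_\tau(z)}{f_\tau(z')}=
\frac{(1-\norm a^2)\bigl(1-\ip{g(z)}{g(z')}\bigr)}
{\bigl(1-\ip{g(z)}{a}\bigr)\bigl(1-\ip{a}{g(z')}\bigr)} .
\end{equation}
So each entry of $\Gamma(\tau)$ is real-analytic in $\tau$ and continuous in
$(f,\tau)$. Each entry is bounded, by the Cauchy estimates.

\begin{lemma}\label{lem:generic}
For every $k$ there are a set $A_k$ of monomials and a nonnegative function
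$W_k\not\equiv0$ on $\Aut(\bB^n)$ such that
$\ini Y_k(f\circ\tau)=A_k$ if and only if $W_k(\tau)>0$. The function $W_k$ is a
polynomial, determined by $k$ and $A_k$, in the entries of $\Gamma(\tau)$, and
\begin{equation}\label{eq:W0}
W_0(\tau)=\det\bigl(\ip{a_\alpha}{a_\beta}\bigr)_{z^\alpha,z^\beta\in
A_0\setminus\{1\}} .
\end{equation}
The set $A_k$ is a Borel function of $f$.
\end{lemma}

\begin{proof}
If $\ell$ is the denominator of $\tau$, then $P_k\circ\tau=\ell^{-k}P_k$. Hence
$r=\dim Y_k(f_\tau)$ does not depend on $\tau$. The function
\[
\Bigl(\sum_{\abs\gamma\leq k}\abs{z^\gamma}^2\Bigr)
\bigl(1+\norm{f_\tau(z)}^2\bigr)
\]
is the sum of the squared moduli of a spanning set of $Y_k(f_\tau)$. Thus the
principal minor of its coefficient matrix indexed by a finite set $A$ is a Gram
determinant, and it is positive exactly when $A$ is independent on
$Y_k(f_\tau)$. Let $A_k$ be the largest $r$-element set whose minor is not
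identically zero in $\tau$, and let $W_k$ be that minor. The description of
$\ini(Y)$ above and \eqref{eq:target} give the equivalence. Formula
\eqref{eq:W0} follows from $a_0=0$. Finally, there are countably many minors,
and for each of them the condition of not vanishing identically is open in $f$.
\end{proof}

As $\Aut(\bB^n)$ is connected, each set $\{W_k>0\}$ is open and dense. By
Baire's theorem their intersection is dense.

\begin{defn}
The \emph{generic initial module} of $f$ is $\Gin(f)=\ini(f\circ\tau)$, where
$\tau$ is any automorphism with $W_k(\tau)>0$ for all $k$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:gin}]
Part (i) follows from \eqref{eq:target} and the definition.

Suppose $f=p/q$ is rational of degree $d$, in lowest terms, so that $q$ has no
zeros in $\bB^n$. Let $\widetilde\tau\in U(n,1)$ represent $\tau$. On setting
$Z_0=1$, the degree $d+k$ part of $\sI(F)\circ\widetilde\tau$ becomes
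$Y_k(f\circ\tau)$ times a unit. Thus
\begin{equation}\label{eq:shift}
\ini(\sI(F)\circ\widetilde\tau)=Z_0^d\ini(f\circ\tau).
\end{equation}
By Galligo's theorem \cite[Theorem 1.27]{Green}, the left side is
$\gin(\sI(F))$ on a nonempty Zariski open subset of $GL_{n+1}(\C)$. The group
$U(n,1)$ is Zariski dense, so $\gin(\sI(F))=Z_0^d\Gin(f)$. In particular
$\Gin(f)$ is finitely generated. The zero set of $\sI(F)$ has codimension at
least two, hence so does that of its gin. The gin is therefore not contained in
$(Z_0)$, which gives the minimality of $d$.

Conversely, if $\Gin(f)$ is finitely generated, then $Z_0^e\Gin(f)\subset S$ for
some $e$, and $\dim Y_k(f)\leq\binom{n+k+e}{n}$. If a component $f_j$ were not
rational, then $Y_k(f)$ would contain the direct sum $P_k\oplus P_kf_j$, of
dimension $2\binom{n+k}{n}$. This is impossible for large $k$.

For (iii), let $X=\afspan f$. The Pl\"ucker coordinates of the germ at $0$ of
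$X\circ\tau$ are holomorphic on the connected manifold of projective
transformations with $\tau(0)\in\bB^n$. In this manifold $\Aut(\bB^n)$ is
totally real of maximal dimension. So the generic value of $\ini(X\circ\tau)$ is
the same over both. For a degree compatible order, $\ini(X\circ\tau)$ depends
only on the $1$-jet of $\tau$ at $0$; see the proof of \cite[Lemma 6.5]{GL}. The
generic value is thus also the one over affine maps, which is $\gin(X)$.
\end{proof}

\section{Behavior at the boundary}\label{sec:bdry}

For $(z,w)\in\C^{n-1}\times\C$ put $\rho(z,w)=\Re w-\norm z^2$, and let
$\sH^n=\{\rho>0\}$. The Cayley transform $\kappa\colon\sH^n\to\bB^n$ is
\begin{equation}\label{eq:cayley}
\kappa(z,w)=\Bigl(\frac{2z}{w+1},\frac{w-1}{w+1}\Bigr),\qquad
1-\norm{\kappa(z,w)}^2=\frac{4\rho}{\abs{w+1}^2}.
\end{equation}
It takes $\infty$ to $e_n=(0,\ldots,0,1)$. The dilations
$\delta_r(z,w)=(rz,r^2w)$ preserve $\sH^n$. We use the same symbols in the
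target.

\begin{lemma}\label{lem:limit}
Let $f$ be proper of class $\lambda^{1/2}$, and let $\tau_j$ leave every compact
subset of $\Aut(\bB^n)$. If $f_{\tau_j}\to g$ locally uniformly, then the
components of $g$ span a space of dimension at most $n$.
\end{lemma}

\begin{proof}
The Cauchy estimates and the Schwarz lemma give
\begin{equation}\label{eq:two}
\norm{df(\xi)}=o\bigl((1-\norm\xi)^{-1/2}\bigr),\qquad
1-\norm{f(\xi)}^2\geq c(1-\norm\xi^2).
\end{equation}
Write $\tau_j=U_j\circ\kappa\circ\delta_{\sqrt{\epsilon_j}}\circ\kappa^{-1}\circ
V_j$, with $U_j,V_j$ unitary and $\epsilon_j\to0$. Unitary changes on either
side do not affect the conclusion, and we may pass to subsequences. So we assume
$V_j=I$. Choose unitary maps $R_j$ such that
\[
F_j=\kappa^{-1}\circ R_j\circ f\circ U_j\circ\kappa
\]
satisfies $F_j(0,\epsilon_j)=(0,\theta_j)$ with $0<\theta_j\leq1$. Then
$\theta_j\to0$ by properness, and $\theta_j\geq c'\epsilon_j$ by \eqref{eq:two}.
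We may take $\kappa^{-1}\circ f_{\tau_j}\circ\kappa$ to be
\[
G_j=\delta_{1/\sqrt{\theta_j}}\circ F_j\circ\delta_{\sqrt{\epsilon_j}} .
\]
These maps converge to $G=\kappa^{-1}\circ g\circ\kappa$. Write $G=(G',G_N)$,
and similarly for $G_j$.

Let $(z,w)$ range over a compact subset of $\sH^n$. The points
$\kappa(\delta_{\sqrt{\epsilon_j}}(z,w))$ tend to $-e_n$, and their distance to
the sphere is comparable to $\epsilon_j$. By uniform continuity their images
under $R_j\circ f\circ U_j$ tend to $-e_N$, where $\kappa^{-1}$ is holomorphic.
Hence $\norm{dF_j}=o(\epsilon_j^{-1/2})$ at $\delta_{\sqrt{\epsilon_j}}(z,w)$,
and
\[
\norm{\partial_wG_j'}=\theta_j^{-1/2}\epsilon_j\cdot o(\epsilon_j^{-1/2})\to0 .
\]
So $G'$ is independent of $w$ and is an entire function of $z$. With
$\xi=\kappa(z,w)$, the Schwarz lemma for $g$ yields
\[
\norm{G'(z)}^2\leq\abs{G_N(z,w)}\leq\frac{1+\norm\xi}{1-\norm\xi}
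\leq\frac{\abs{1+w}^2}{\rho(z,w)} .
\]
Taking $w=1+2\norm z^2$ gives $\norm{G'(z)}^2\leq4(1+\norm z^2)$. As $G'(0)=0$,
the map $G'$ is linear in $z\in\C^{n-1}$. By \eqref{eq:cayley}, the first $N-1$
components of $g$ span a space of dimension at most $n-1$.
\end{proof}

\section{The normal form}\label{sec:normal}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Write $A_0=\{1\succ z^{\alpha_1}\succ\cdots\succ z^{\alpha_m}\}$. The image of
each $f_\tau$ spans an $m$-dimensional subspace, so $m\geq n$ by properness. If
$m=n$, then Alexander's theorem shows that every $f_\tau$ is $z\mapsto(z,0)$ up
to a unitary map, and we put $f^\natural(z)=(z,0)$.

Suppose $m>n$. By \eqref{eq:W0}, Montel's theorem, and Lemma~\ref{lem:limit},
the function $W_0$ tends to zero at infinity in $\Aut(\bB^n)$. Let
$0=k_0<k_1<\cdots$ be the degrees of the minimal generators of $\Gin(f)$. Put
$\Omega_{-1}=\Aut(\bB^n)$ and
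\[
\Omega_j=\Bigl\{\tau\in\Omega_{j-1}:
W_{k_j}(\tau)>\tfrac12\sup_{\Omega_{j-1}}W_{k_j}\Bigr\},
\]
with $\Omega_j=\Omega_{j-1}$ once the list of degrees has ended. Each $W_k$ is
bounded and is positive on a dense set. Inductively, then, every supremum is
finite and positive, and every $\Omega_j$ is open and nonempty. The set
$\Omega_0$ is relatively compact. Hence $K=\bigcap_j\overline{\Omega_j}$ is
compact and nonempty, and every $W_{k_j}$ is positive on $K$.

For $\tau\in K$ the module $\ini(f_\tau)$ contains the generators of $\Gin(f)$,
and the two modules have the same dimension in each degree. Thus
$\ini(f_\tau)=\Gin(f)$.

Enumerate the real and imaginary parts of the entries of $\Gamma$ as
$x_1,x_2,\ldots$, in order of increasing $\max(\abs\alpha,\abs\beta)$. Put
$K_0=K$, let $\xi_i$ be the maximum of $x_i$ on $K_{i-1}$, and let
$K_i\subset K_{i-1}$ be the set where it is attained. Choose
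$\tau\in\bigcap_iK_i$. The matrix $\Gamma^\natural=\Gamma(\tau)$ does not depend
on this choice.

The Taylor coefficients $a_{\alpha_1},\ldots,a_{\alpha_m}$ of $f_\tau$ are
linearly independent, and each $a_\beta$ is a combination of those
$a_{\alpha_j}$ with $z^{\alpha_j}\succeq z^\beta$. By Gram--Schmidt, a unitary
map puts $a_{\alpha_j}$ in the span of the first $j$ coordinate vectors, with
positive $j$th coordinate, for all $j$. Call the resulting map $f^\natural$. It
is determined by $\Gamma^\natural$ and satisfies (i) and (ii); for the rational
case of (i) use \eqref{eq:shift}.

If $g=\chi\circ f\circ\sigma$, then the matrix of $g$ at $\tau$ is the matrix of
$f$ at $\sigma\tau$. All the sets above are then translated by $\sigma^{-1}$,
and $\Gamma^\natural$ is unchanged. So $g^\natural=f^\natural$. The converse
holds because $f^\natural$ is equivalent to $f$.

It remains to check measurability. The sets $A_k$, and hence the degrees $k_j$,
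are Borel in $f$. The supremum of a continuous function over an open set can be
taken over a fixed countable dense subset of $\Aut(\bB^n)$. By induction the
suprema defining the $\Omega_j$ are Borel in $f$. By compactness,
\[
\xi_i=\lim_{j\to\infty}\sup\bigl\{x_i(\tau):\tau\in\Omega_j,\
x_l(\tau)>\xi_l-1/j\text{ for all } l<i\bigr\},
\]
so the $\xi_i$ are Borel as well. For fixed $A_0$, the Taylor coefficients of
$f^\natural$ are continuous functions of $\Gamma^\natural$.
\end{proof}

\begin{remark}
For a rational map of degree $d$ the construction is finite. There are finitely
many $k_j$ by Theorem~\ref{thm:gin}. A rational map of degree $d$ is determined
by its $2d$-jet, so only the entries with $\abs\alpha,\abs\beta\leq2d$ need to be
maximized. By \eqref{eq:kernel} all conditions on $\tau$ are semialgebraic. Thus
$f^\natural$ can be computed by quantifier elimination when $f$ has algebraic
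coefficients.
\end{remark}

\begin{example}
The proper maps from $\bB^n$ to $\bB^{2n}$ given by
\[
z\mapsto\bigl(z_1,\ldots,z_{n-1},tz_n,\sqrt{1-t^2}\,z_1z_n,\ldots,
\sqrt{1-t^2}\,z_n^2\bigr),\qquad0<t<1,
\]
are pairwise inequivalent by D'Angelo~\cite{DAngelo}. They have the same affine
span, so they have the same generic initial ideal in every order. Their normal
forms share the initial monomials and are distinguished by the coefficients.
\end{example}

\section{Families without complete invariants}\label{sec:families}

We identify $\partial\sH^n$ with the Heisenberg group $\bH=\C^{n-1}\times\R$ by
writing $w=\norm z^2+it$. The element $(\zeta,\sigma)\in\bH$ acts on
$\overline{\sH^n}$ by the translation
\[
(z,w)\mapsto\bigl(z+\zeta,\ w+2\ip z\zeta+\norm\zeta^2+i\sigma\bigr),
\]
which preserves $\rho$. The automorphisms of $\sH^n$ fixing $\infty$ are the
compositions of translations, dilations, and unitary maps in $z$. Let
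$T(z,w)=(z,w+i)$, in the source or the target, and put
\[
\varphi_s(w)=\tfrac16\bigl(e^{-2\pi w}+e^{-4\pi w}+e^{-2\sqrt2\pi(w+is)}\bigr).
\]
Then $\abs{\varphi_s}\leq\frac12$ for $\Re w\geq0$, and
\begin{equation}\label{eq:phi}
\varphi_{s+1/\sqrt2}=\varphi_s,\qquad\varphi_s(w+i)=\varphi_{s+1}(w).
\end{equation}

\begin{prop}\label{prop:family}
Let $F_s\colon\sH^n\to\sH^N$, $s\in\R$, be a Borel family of holomorphic maps.
Suppose the maps $f_s=\kappa\circ F_s\circ\kappa^{-1}$ extend continuously to
$\overline{\bB^n}$ with $f_s(e_n)=e_N$, and that:
\begin{enumerate}[(a)]
\item $F_{s+1/\sqrt2}=F_s$ and $F_s\circ T=T\circ F_{s+1}$;
\item $\rho\circ F_s=\rho+1-\abs{\varphi_s(w)}^2+O(e^{-30\rho})$ on
$\{\rho\geq1\}$;
\item whenever $f_s\circ\tau=\chi\circ f_{s'}$ for automorphisms $\tau$ and
$\chi$, we have $\tau(e_n)=e_n$.
\end{enumerate}
Then $f_s$ and $f_{s'}$ are equivalent if and only if
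$s-s'\in\Z+\frac1{\sqrt2}\Z$. No Borel invariant is complete on this family.
\end{prop}

\begin{proof}
One direction is (a). For the other, suppose $F_s\circ\tau=\chi\circ F_{s'}$.
By (c), $\tau$ fixes $\infty$, and hence so does $\chi$. Thus
$\rho\circ\tau=\mu\rho$ and $\rho\circ\chi=\nu\rho$ for constants $\mu,\nu>0$.
By (b),
\[
\mu\rho+1=\nu(\rho+1)+o(1)\qquad\text{as }\rho\to\infty,
\]
so $\mu=\nu=1$. It follows that $\tau(0,w)=(\zeta,w+\norm\zeta^2+i\sigma)$ for
some $(\zeta,\sigma)\in\bH$, and
\[
\abs{\varphi_s(w+\norm\zeta^2+i\sigma)}^2=\abs{\varphi_{s'}(w)}^2
+O(e^{-30\Re w}).
\]
As $x\to\infty$,
\begin{multline*}
36\abs{\varphi_s(x+it)}^2=e^{-4\pi x}
+2e^{-2(1+\sqrt2)\pi x}\cos2\pi\bigl((\sqrt2-1)t+\sqrt2s\bigr)\\
+e^{-4\sqrt2\pi x}+2e^{-6\pi x}\cos2\pi t+o(e^{-6\pi x}).
\end{multline*}
We compare terms for all $t$. The first gives $\zeta=0$, the fourth gives
$\sigma\in\Z$, and the second gives $(\sqrt2-1)\sigma+\sqrt2(s-s')\in\Z$. Hence
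$s-s'\in\Z+\frac1{\sqrt2}\Z$.

If $I$ is a Borel invariant, then $s\mapsto I(f_s)$ is measurable and has a dense
group of periods. It is therefore constant almost everywhere. Each equivalence
class of parameters is countable, so $I$ is not complete.
\end{proof}

We now fix the notation for the two constructions. On $\bH$ we use Lebesgue
measure, the norm $\abs x=\abs w^{1/2}$, and the left-invariant distance
$\abs{y^{-1}x}$. Let $X_1,\ldots,X_{2n-2}$ be the standard left-invariant
horizontal vector fields. For a word $I$ let $X^I$ be the corresponding product,
and put
\[
[u]_j=\max_{\abs I=j}\ \sup_\bH\abs{X^Iu}.
\]
Then $[u\circ\delta_r]_j=r^j[u]_j$ and
$\abs{u(x)-u(y)}\leq C[u]_1\abs{y^{-1}x}$.

The points with integer real coordinates form a lattice $\Lambda\subset\bH$,
with the unit cube as a fundamental domain. The lattice
$\Lambda_r=\delta_r\Lambda$ is $r$-separated and has covolume $r^{2n}$. Comparing
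volumes shows that for every $r$-separated set $\Sigma$ with $r\leq1$,
\begin{equation}\label{eq:sum}
\sum_{\gamma\in\Sigma}(1+\abs{\gamma^{-1}x})^{-2n-1}\leq Cr^{-2n}.
\end{equation}

Our peak function is
\[
\psi(z,w)=c_0\exp\bigl(-w-\sqrt{1+w}\bigr),\qquad
\psi_\gamma(x)=\psi(\gamma^{-1}x),
\]
with $c_0>0$ chosen so that $\int_\bH\abs\psi^2=1$. For
$x=(z,w)\in\overline{\sH^n}$ let $x_0=(z,w-\rho)\in\bH$. The projection
$x\mapsto x_0$ commutes with translations and dilations. From
$\Re\sqrt{1+w}\geq\abs{x_0}/\sqrt2$ we get
\begin{equation}\label{eq:psi}
\abs{\partial_w^j\psi(x)}\leq C_je^{-\rho-\norm z^2-\abs{x_0}/2}
\ \text{ on }\overline{\sH^n},\qquad
\abs{X^I\psi(x)}\leq C_Ie^{-\abs x/2}\ \text{ on }\bH .
\end{equation}
In particular $\psi$ is a Schwartz function on $\bH$.

Finally, for a holomorphic map $F$ the function $\rho\circ F-\rho$ is
superharmonic in $w$. If it is bounded and continuous on $\overline{\sH^n}$, the
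minimum principle on each half-plane $\{z=\text{const}\}$ gives
\begin{equation}\label{eq:min}
\rho\circ F\geq\rho+\inf_\bH(\rho\circ F).
\end{equation}

\section{Maps in codimension one}\label{sec:one}

The dimension of the target enters through the next lemma.

\begin{lemma}\label{lem:theta}
There are a positive integer $R$, a finite union $\Sigma\subset\bH$ of separated
sets, vectors $v_\gamma\in\C^n$ for $\gamma\in\Sigma$, and $c>0$ with the
following properties. The set $\Sigma$ and the bounded function
$\gamma\mapsto v_\gamma$ are invariant under left translation by $\Lambda_R$,
and $\Theta=\sum v_\gamma\psi_\gamma$ satisfies
$2c\leq\norm\Theta^2\leq\frac12$ on $\bH$.
\end{lemma}

\begin{proof}
A nontrivial element of $\Lambda_R$ is either central or has
$\norm\zeta\geq R$, so all its conjugates have norm at least $R$. Hence each
coset $\Lambda_Ry$ is $R$-separated. The function
$\Psi_y=\sum_{\gamma\in\Lambda_Ry}\psi_\gamma$ is $\Lambda_R$-invariant. By
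\eqref{eq:sum} and \eqref{eq:psi}, $\Psi_y(y)=\psi(0)+O(e^{-R/4})$, which is
nonzero for all $y$ if $R$ is large.

The manifold $\Lambda_R\backslash\bH$ is compact, so some finite collection
$\Psi=(\Psi_{y_1},\ldots,\Psi_{y_l})$ has no common zero on it. The pairs
$(x,A)\in\bH\times\C^{n\times l}$ with $A\Psi(x)=0$ form a manifold of real
dimension $(2n-1)+2nl-2n<2nl$. Thus $A\Psi$ has no zeros on $\bH$ for almost
every $A$. Let $\Theta$ be a small multiple of such an $A\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
We construct maps $F^k_s=(\Phi^k_s,G^k_s)\colon\overline{\sH^n}\to\C^n\times\C$,
continuous and holomorphic inside, starting from
\[
F^0_s(z,w)=(z,\varphi_s(w),w+1).
\]
We drop the index $s$; all bounds and all choices of scales will be uniform in
$s$. Put $u_k=\rho\circ F^k$ and $d_k=u_k|_\bH$. We maintain the following:
the functions $\Phi^k-(z,0)$ and $u_k-\rho$ are bounded, the seminorms
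$[\Phi^k]_1$ and $[d_k]_1$ are finite, and
\begin{equation}\label{eq:dk}
\tfrac34\,4^{-k}\leq d_k\leq(1-c)^k .
\end{equation}
These conditions hold for $k=0$.

Given $F^k$ and a small $r>0$ with $r^{-2}\in R^2\Z$, put
$b_\gamma=\sqrt{d_k(\delta_r\gamma)}\,v_\gamma$ and $F^{k+1}=F^k+(h,h')$, where
\[
h=\sum_{\gamma\in\Sigma}b_\gamma\,\psi_\gamma\circ\delta_{1/r},\qquad
h'=2\sum_{\gamma\in\Sigma}\ip{b_\gamma}{\Phi^k(\delta_r\gamma)}\,
\psi_\gamma\circ\delta_{1/r}.
\]
Expanding the definition of $\rho$ gives
\begin{equation}\label{eq:step}
u_{k+1}(x)=u_k(x)-\norm{h(x)}^2+2\Re\sum_{\gamma\in\Sigma}
\psi_\gamma(\delta_{1/r}x)\ip{b_\gamma}{\Phi^k(\delta_r\gamma)-\Phi^k(x)} .
\end{equation}
On $\bH$ the functions $\sqrt{d_k}$ and $\Phi^k$ are Lipschitz. By
\eqref{eq:sum} and \eqref{eq:psi}, the last sum is $O(r)$ there, and
$h=\sqrt{d_k}\,\Theta\circ\delta_{1/r}+O(r)$. Thus
\[
d_{k+1}=d_k\bigl(1-\norm{\Theta\circ\delta_{1/r}}^2\bigr)+O(r),
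\]
with a constant depending on $k$. For small $r$ we obtain
$\frac14d_k\leq d_{k+1}\leq(1-c)d_k$, which preserves \eqref{eq:dk}.
Differentiating $h$ and \eqref{eq:step} shows that $[\Phi^{k+1}]_1$ and
$[d_{k+1}]_1$ are finite.

Since $\Phi^k-(z,0)$ is bounded, \eqref{eq:step} and \eqref{eq:psi} also give
$\abs{u_{k+1}-u_k}\leq C_ke^{-\rho/r^2}$ on all of $\overline{\sH^n}$, with
$C_k$ independent of $r\leq1$. We take $r$ so small that, in addition,
\begin{equation}\label{eq:small}
\abs{u_{k+1}-u_k}\leq\tfrac1{10}4^{-k}\ \text{ if }\rho\geq8^{-k},\qquad
\abs{u_{k+1}-u_k}\leq2^{-k}e^{-30\rho}\ \text{ if }\rho\geq1 .
\end{equation}
This completes the inductive step.

At step $k$ we have $\norm h\leq C(1-c)^{k/2}$ with $C$ independent of $k$. So
$\Phi^k-(z,0)$ is bounded uniformly in $k$, and then
$\abs{h'}\leq C(1-c)^{k/2}(1+\norm z)$. Hence $F^k$ converges locally uniformly
on $\overline{\sH^n}$ to a map $F=(\Phi,G)$ with $G=w+O(1+\norm z)$. The function
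$u=\rho\circ F$ vanishes on $\bH$, and $u\geq\rho$ by \eqref{eq:min}. As
$\norm z\leq\abs w^{1/2}$, we have $G\to\infty$ when $w\to\infty$. Therefore
$f=\kappa\circ F\circ\kappa^{-1}$ is a proper map, continuous on
$\overline{\bB^n}$, with $f(e_n)=e_{n+1}$. For $N>n+1$ we insert zero components
before the last one.

We verify the hypotheses of Proposition~\ref{prop:family}. Every step depends
continuously on $s$, so the family is Borel. Condition (a) holds for $F^0_s$ by
\eqref{eq:phi}. It passes from $F^k_s$ to $F^{k+1}_s$ because
$\delta_{1/r}\circ T\circ\delta_r$ is the translation by
$(0,r^{-2})\in\Lambda_R$. Condition (b) follows from \eqref{eq:small}.

For (c), note that \eqref{eq:min}, \eqref{eq:dk}, and \eqref{eq:small} give
$u\geq\frac12 4^{-k}$ on $\{\rho\geq8^{-k}\}$. So $u/\rho\to\infty$ as
$\rho\to0$. Consider
\begin{equation}\label{eq:J}
J(\xi)=\frac{1-\norm{f(\xi)}^2}{1-\norm\xi^2}
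=\frac u\rho\cdot\frac{\abs{1+w}^2}{\abs{1+G}^2},\qquad\xi=\kappa(z,w).
\end{equation}
This quotient tends to infinity at every boundary point other than $e_n$, and it
tends to $1$ along the radius to $e_n$. An automorphism of a ball changes
$1-\norm\xi^2$ by a factor bounded above and below. Hence every equivalence
between two of our maps fixes $e_n$.
\end{proof}

\section{Maps of class $C^{1/2}$}\label{sec:half}

To reach the exponent $\frac12$ we remove almost all of the defect at each step,
using more components. Put $M=10$. We need the Taylor inequality on $\bH$
\cite[\S1.C]{FS}: for smooth $u$ and $y\in\bH$ there is a unique polynomial $P$
of homogeneous degree less than $M$ with $X^I(u-P)(y)=0$ for $\abs I<M$, and
\begin{equation}\label{eq:taylor}
\abs{X^J(u-P)(x)}\leq C(1+\abs{y^{-1}x})^M[u]_M\qquad\text{for }\abs J\leq M .
\end{equation}

Let $Q$ be a large integer, $L=Q^7$, and $\eta=Q^{-6}$. We call the cosets
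$\gamma\Lambda_L\subset\Lambda_{1/L}$ \emph{colors}. There are finitely many,
and each is $L$-separated. For each color $c$ let $E_c$ be a copy of $\C^e$,
where $e-1$ is the number of words of length less than $M$. Let $E$ be the
orthogonal sum of the $E_c$, and write $g_c$ for the $E_c$-component of an
$E$-valued function $g$. By \eqref{eq:sum} and \eqref{eq:psi} there is a constant
$B$, depending only on $n$, such that
\begin{equation}\label{eq:B}
\Bigl[\sum_{\gamma\in c}b_\gamma\psi_\gamma\Bigr]_M\leq BL^{-n}
\qquad\text{whenever all }\norm{b_\gamma}\leq\sqrt2L^{-n}.
\end{equation}

\begin{lemma}\label{lem:step}
Let $Q$ be large enough, depending only on $n$. Suppose $d\colon\bH\to\R$ and
$g\colon\bH\to E$ are smooth and satisfy
\begin{equation}\label{eq:hyp}
\abs{d-1}\leq\tfrac12,\qquad[d]_j\leq Q^{-j}\quad(1\leq j\leq M),\qquad
[g_c]_M\leq2BL^{-n}Q^{3-M}\quad\text{for all }c .
\end{equation}
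Then there is $h=\sum_{\gamma\in\Lambda_{1/L}}b_\gamma\psi_\gamma$, with
$b_\gamma\in E_c$ for $\gamma\in c$ and $\norm{b_\gamma}\leq\sqrt2L^{-n}$, such
that
\[
\epsilon=\norm{g+h}^2-\norm g^2-(d-\eta)
\]
satisfies $[\epsilon]_j\leq\eta/2$ for $0\leq j\leq M$. The assignment
$(d,g)\mapsto h$ is Borel and commutes with translation by central elements of
$\Lambda_L$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n$. Define
\[
\sA u(x)=\int_\bH u(y)\abs{\psi(y^{-1}x)}^2\,dy
=\int_\bH u(xy^{-1})\abs{\psi(y)}^2\,dy,\qquad
D=\sum_{j=0}^{M-1}(1-\sA)^j(d-\eta).
\]
We have $[(1-\sA)u]_0\leq C[u]_1$ and $[\sA u]_j\leq C[u]_0$ for $j\leq M$.
Hence $\abs{D-(d-\eta)}\leq C/Q$ and $[D]_1\leq C$. For large $Q$ it follows
that $\frac14\leq D\leq2$.

For $\gamma\in c$, the vectors $X^Ig_c(\gamma)$ with $\abs I<M$ span a proper
subspace of $E_c$. Let $v_\gamma$ be the normalized projection onto its
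orthogonal complement of the first coordinate vector whose projection is
nonzero. Put $b_\gamma=L^{-n}\sqrt{D(\gamma)}\,v_\gamma$. This rule is Borel. It
commutes with central translations in $\Lambda_L$, since these preserve each
color.

Let $p=L^{-2n}\sum_\gamma D(\gamma)\abs{\psi_\gamma}^2$ and write
\[
\epsilon=\bigl(\sA D-(d-\eta)\bigr)+(p-\sA D)+(\norm h^2-p)+2\Re\ip hg .
\]
We estimate $X^J$ of each term for $\abs J\leq M$.

The first term is $-(1-\sA)^M(d-\eta)$. The operator $1-\sA$ kills constants and
lowers the homogeneous degree of polynomials, so $(1-\sA)^M$ kills polynomials
of degree less than $M$. It is the identity plus convolution with a Schwartz
function. At a given point, subtract the Taylor polynomial of $d-\eta$ and let
$X^J$ fall on the kernel. Then \eqref{eq:taylor} gives the bound
$C[d]_M\leq CQ^{-10}$.

The second term is the error in a Riemann sum. With $\phi=X^J\abs\psi^2$ and $y$
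in the cell of $\gamma\in\Lambda_{1/L}$, we have $\abs{\gamma^{-1}y}\leq C/L$.
Since $\phi$ is a Schwartz function and $[D]_1\leq C$,
\[
\abs{D(y)\phi(y^{-1}x)-D(\gamma)\phi(\gamma^{-1}x)}
\leq CL^{-1}(1+\abs{\gamma^{-1}x})^{-2n-1}.
\]
The cells have volume $L^{-2n}$, so \eqref{eq:sum} gives the bound $C/L$.

The third term is the sum of
$\ip{b_\gamma}{b_{\gamma'}}\psi_\gamma\overline{\psi_{\gamma'}}$ over distinct
$\gamma,\gamma'$ of the same color. For such a pair
$\abs{\gamma^{-1}x}+\abs{\gamma'^{-1}x}\geq L$. By \eqref{eq:psi} we get the
bound
\[
Ce^{-L/4}L^{-2n}\sum_\gamma e^{-\abs{\gamma^{-1}x}/4}
\sum_{\gamma'\in\gamma\Lambda_L}e^{-\abs{\gamma'^{-1}x}/4}\leq Ce^{-L/4}.
\]

For the fourth term, the Taylor polynomial of $\ip{v_\gamma}{g}$ at $\gamma$ is
zero by the choice of $v_\gamma$. The Leibniz rule, \eqref{eq:taylor}, and
\eqref{eq:hyp} give the bound
\[
CL^{-n}\cdot L^{-n}Q^{3-M}\sum_\gamma(1+\abs{\gamma^{-1}x})^M
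e^{-\abs{\gamma^{-1}x}/2}\leq CQ^{-7}.
\]

The total is at most $CQ^{-7}$, which is less than $\eta/2$ for large $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Fix $Q\geq2$ as in Lemma~\ref{lem:step}. Choose $r_0>0$ with $1/r_0\in L\Z$ so
small that
\[
d_0=(1-\abs{\varphi_s}^2)\circ\delta_{r_0}\qquad\text{and}\qquad g_0=0
\]
satisfy \eqref{eq:hyp} for every $s$. Given $(d_k,g_k)$ satisfying
\eqref{eq:hyp}, let $h_k$ and $\epsilon_k$ be as in the lemma, and put
\[
d_{k+1}=(1-Q^6\epsilon_k)\circ\delta_{1/Q},\qquad
g_{k+1}=Q^3(g_k+h_k)\circ\delta_{1/Q}.
\]
The bounds on $\epsilon_k$ give the first two conditions of \eqref{eq:hyp} for
$d_{k+1}$. The third follows from \eqref{eq:B} and $2Q^{3-M}\leq1$. So the
process continues indefinitely.

Let $r_k=r_0Q^{-k}$ and $H_k=\sum_{j<k}Q^{-3j}h_j\circ\delta_{1/r_j}$. By
induction, on $\bH$ we have
\begin{equation}\label{eq:defect}
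H_k=Q^{-3k}g_k\circ\delta_{1/r_k},\qquad
1-\abs{\varphi_s}^2-\norm{H_k}^2=Q^{-6k}d_k\circ\delta_{1/r_k}.
\end{equation}
Each $h_k$ is holomorphic on $\sH^n$. By \eqref{eq:sum} and \eqref{eq:psi},
\[
\norm{h_k}+\norm{\partial_wh_k}\leq Ce^{-\rho},\qquad
\norm{\partial_zh_k}\leq C(1+\norm z),
\]
with $C$ independent of $k$. Since $\sum Q^{-3k}r_k^{-2}<\infty$, the maps $H_k$
converge to a holomorphic map $H_s$ that is $C^1$ on $\overline{\sH^n}$.
Moreover $\partial_wH_s$ is bounded and $\norm{H_s}\leq Ce^{-\rho/r_0^2}$. Define
\[
F_s(z,w)=\bigl(z,\varphi_s(w),H_s(z,w),w+1\bigr).
\]
The target dimension is $N_0(n)=n+1+\dim E$. For larger $N$ we insert zero
components before the last one.

The function $\rho\circ F_s-\rho=1-\abs{\varphi_s}^2-\norm{H_s}^2$ vanishes on
$\bH$ by \eqref{eq:defect}, and its first derivatives in $w$ are bounded.
Together with \eqref{eq:min} this gives $\rho\leq\rho\circ F_s\leq C\rho$. The
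formula in \eqref{eq:J}, with $G=w+1$, then shows that
\[
0<1-\norm{f_s(\xi)}^2\leq C(1-\norm\xi^2).
\]
So $f_s$ is proper. By the Schwarz--Pick inequality,
\[
\norm{df_s(\xi)}^2\leq\frac{1-\norm{f_s(\xi)}^2}{(1-\norm\xi^2)^2}
\leq\frac{C}{1-\norm\xi^2}.
\]
By the Hardy--Littlewood lemma, $f_s\in C^{1/2}(\overline{\bB^n})$. Also
$f_s(e_n)=e_N$.

We again apply Proposition~\ref{prop:family}. The family is Borel by
Lemma~\ref{lem:step}. At scale $r_k$ the map $T$ becomes translation by the
central element $(0,r_k^{-2})\in\Lambda_L$. So (a) follows from \eqref{eq:phi}
and the last statement of the lemma. Condition (b) holds because
$r_0^{-2}\geq L^2\geq30$.

For (c), note that $f_s$ is $C^1$ near every boundary point other than $e_n$. It
is not Lipschitz near $e_n$. Indeed, on the line $z=0$ one of its components is
$2\varphi_s(w)/(w+2)$, regarded as a function of $\xi=(w-1)/(w+1)$. Its
derivative in $\xi$ is $w\varphi_s'(w)+O(1)$. On $\Re w=1$ the first term of
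$\varphi_s'$ dominates the other two, so $\abs{\varphi_s'}$ is bounded below
there. The derivative thus tends to infinity along this line as $\xi\to1$.
Automorphisms are smooth on the closed ball, so every equivalence between two of
our maps fixes $e_n$.
\end{proof}

\end{document}
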